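\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{\bf Harmonic functions with bounded gradient and the inner diameter of domains of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a simply connected plane domain, all harmonic functions with bounded gradient are bounded if and only if the inner diameter is finite. We prove that this criterion is false in every dimension $n\geq 3$, even for domains whose closure is a topological ball. We also measure the failure. For domains drawn on a grid of size $N$, the inner diameter can exceed the largest oscillation of a harmonic function with $|\nabla h|\le 1$ by a factor $c\log N/\log\log N$, and never by more than $C\log N$.
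\end{abstract}

\noindent{\small{\bf AMS numbers 2020:} Primary, 31B05. Secondary, 30H05, 46E35.}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain of $\R^n$. For $x,y\in\Omega$, we write $\dist_\Omega(x,y)$ for the infimum of the lengths of the paths joining $x$ to $y$ in $\Omega$, and we set
$$
D(\Omega)=\sup_{x,y\in\Omega}\dist_\Omega(x,y),\qquad
H(\Omega)=\sup\left\{\osc_\Omega h;\ \Delta h=0 \mbox{ and } |\nabla h|\leq 1\mbox{ in }\Omega\right\},
$$
where $\osc=\sup-\inf$. The inner diameter $D(\Omega)$ is the best constant in the $L^\infty$ Poincar\'e inequality $\osc_\Omega u\leq C\|\nabla u\|_\infty$, and $H(\Omega)$ is the best constant when $u$ is required to be harmonic. Since linear functions are harmonic,
$$
\diam\Omega\leq H(\Omega)\leq D(\Omega).
$$
Is it enough to test the inequality on harmonic functions? In other words, does $H(\Omega)<\infty$ imply $D(\Omega)<\infty$?

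For simply connected plane domains, $H(\Omega)<\infty$ means that integration is a bounded operator on $H^\infty(\Omega)$. In this form a positive answer was conjectured by Anderson, Jovovic and Smith \cite{ajs}, in connection with Volterra operators, and proved by Smith, Stolyarov and Volberg \cite{ssv}. Distances defined by holomorphic functions with a bound on the derivative had been compared with weighted inner distances earlier, by Kaufman and Wu \cite{kw}.

For finite exponents, Hamilton \cite{ham} showed that the $L^2$ Poincar\'e inequality on a simply connected plane domain can be tested on holomorphic functions. When $1<p<\infty$, Calder\'on--Zygmund theory shows that harmonic functions suffice on every bounded domain, in every dimension. That argument breaks down at $p=\infty$, and the proof in \cite{ssv} depends on conformal mapping. Harmonic gradients in space are known to behave differently from holomorphic functions in other respects \cite{wolff}, but to our knowledge the case $p=\infty$, $n\geq3$ has remained undecided.

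\medskip

In the present paper, we answer the question in the negative for all $n\geq 3$. Our domain has infinite inner diameter, although $H(\Omega)\leq(1+\eps)\diam\Omega$. Its closure is a topological ball, and its boundary is polyhedral away from one point. We also determine, up to an iterated logarithm, how large $D/H$ can be for a domain drawn on a grid of given size.

The estimates of $H$ come from averaging the fundamental theorem of calculus over a family of curves. This amounts to solving a divergence equation with a field carried by the curves, as is done in \cite{bog} for star-shaped domains and in \cite{dmrt} for arbitrary ones. For harmonic functions, the curves may be interrupted: by the mean value property, a flux which arrives near the center of a ball can leave from a concentric shell at no cost, whereas a path has to cover the distance in between. The flux is brought in and taken out through thin pipes, which hardly disturb a harmonic function with bounded gradient when $n\geq3$. We then repeat the construction inside each pipe. Every generation adds a fixed amount to $D$ and almost nothing to $H$. Such an accumulation over scales is familiar from the $L^1$ counterexamples of Ornstein \cite{orn}.

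\medskip

The construction is carried out in Section \ref{mazes}. In Section \ref{balls}, we turn the resulting domains into topological balls and obtain the counterexample. Section \ref{upper} contains the logarithmic upper bound, and Section \ref{lp} the comparison with finite exponents.

From now on $n\geq 3$. The letters $c,C$ denote positive constants depending only on $n$, unless otherwise stated. We write $x=(x_1,x')\in\R\times\R^{n-1}$, and $\Gamma$ is the Newtonian kernel, normalized by $\Delta\Gamma=\delta_0$.

\section{Harmonic functions in mazes}\label{mazes}

A {\it cell} of the grid $\delta\Z^n$ is a cube $\delta(k+[0,1]^n)$ with $k\in\Z^n$, and a {\it face} is a closed $(n-1)$-dimensional face of a cell. A {\it maze of size $N$} is a connected open set obtained from a box $\prod_i(0,N_i)$, with integers $N_i\leq N$, by removing faces of the grid $\Z^n$.

\begin{theo}\label{lower}
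For every $N\geq3$, there exists a maze $\Omega\subset\R^n$ of size $N$ such that
$$
D(\Omega)\geq c\,\frac{\log N}{\log\log N}\,H(\Omega).
$$
\end{theo}

Let $q$ be an integer, larger than a suitable constant depending on $n$, and put
$$
m=q^{n+1},\qquad \rho=1/m,\qquad T=(0,m)\times(0,1)^{n-1}.
$$
The {\it ends} of $T$ are $F_0=\{0\}\times(0,1)^{n-1}$ and $F_1=\{m\}\times(0,1)^{n-1}$, and $\partial'T=\partial T\setminus(F_0\cup F_1)$ is its lateral boundary. If $G\subset T$ is open, $L(G)$ denotes the infimum of the lengths of the paths from $F_0$ to $F_1$ in $G\cup F_0\cup F_1$. We prove the following more precise statement, all of which is needed in Section \ref{balls}.

\begin{pro}\label{key}
For $1\leq j\leq q$, there exists a domain $\Omega_j=T\setminus E_j$ such that:
\begin{itemize}
\item[$(a)$] $E_j$ is the disjoint union of sets $E_{j,i}\subset\overline T\cap\{|x_1-i|\leq 5/6\}$, $1\leq i\leq m-1$, each of which is a union of faces of the grid $\rho^j\Z^n$;
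\item[$(b)$] $L(\Omega_j)\geq jm/48$;
\item[$(c)$] $H(\Omega_j)\leq(1+Cj/q)\,m$;
\item[$(d)$] $\dist_{\Omega_j}(x,y)\leq Cj$ whenever $x,y\in\Omega_j$ and $|x_1-y_1|\leq2$.
\end{itemize}
\end{pro}

Theorem \ref{lower} follows at once. Indeed, $m^q\Omega_q$ is a maze of size $m^{q+1}$, for which $D\geq cqH$ by $(b)$ and $(c)$. If $N$ is large, the largest $q$ with $q^{(n+1)(q+1)}\leq N$ satisfies $q\geq c\log N/\log\log N$. For the remaining values of $N$, a cube will do.

\subsection{Rooms and pipes}

Let $o$ be the center of the cube $R=(0,1)^n$. Fix two smooth probability densities $\alpha_0,\alpha_1$, radial about $o$, supported respectively in $\{|x-o|<1/16\}$ and $\{3/16<|x-o|<1/4\}$. By Newton's theorem, $\varphi=\Gamma*(\alpha_0-\alpha_1)$ satisfies
\begin{equation}\label{phi}
\varphi\in C_c^\infty(R),\qquad \Delta\varphi=\alpha_0-\alpha_1 .
\end{equation}
Divide $R$ into the cubes $q^{-1}(k+[0,1]^n)$, $k\in\{0,\dots,q-1\}^n$, and mark in each of them the point
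$$
a=q^{-1}k+q^{-2}k_1e_2 .
$$
The marked points belong to $\rho\Z^n$, and their projections $a'$ are {\it distinct} points of $q^{-2}\Z^{n-1}$. For $l=0,1$, let $A_l$ be the set of marked points whose cube has positive mass for $\alpha_l$, and call this mass $\lambda_a$. Since $q$ is large, $A_0$ and $A_1$ lie in $(1/6,5/6)^n$ and $\dist(A_0,A_1)\geq1/10$. Moreover, the closed balls of $\R^{n-1}$ with centers $a'$, $a\in A_0\cup A_1$, and radius $3n\rho$ are pairwise disjoint and contained in $(0,1)^{n-1}$. The index of $A_l$ will be read modulo $2$.

The {\it rooms} of $T$ are the cubes $R_i=ie_1+R$, $0\leq i\leq m-1$. For $1\leq i\leq m-1$ and $a\in A_i$, set
$$
S_{i,a}(x)=(i-1)e_1+a+\rho x,\qquad P_{i,a}=S_{i,a}(T).
$$
The {\it pipe} $P_{i,a}$ has length $1$ and width $\rho$. It runs from the position $a$ in $R_{i-1}$ to the same position in $R_i$. We call $S_{i,a}(F_0)$ its {\it entrance} and $S_{i,a}(F_1)$ its {\it exit}; both are {\it mouths}. The pipes have pairwise disjoint closures.

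We separate consecutive rooms by a wall which only the pipes cross, and we put in each pipe a copy of the preceding generation. Thus $E_0=\emptyset$, $E_{j+1}=\bigcup_iE_{j+1,i}$, and
$$
E_{j+1,i}=\Big(\big(\{i\}\times[0,1]^{n-1}\big)\setminus\bigcup_{a\in A_i}P_{i,a}\Big)\ \cup\ \bigcup_{a\in A_i}S_{i,a}(\partial'T\cup E_j).
$$
Property $(a)$ is clear by induction. The open set $\Omega_{j+1}=T\setminus E_{j+1}$ is the disjoint union of the sets $S_{i,a}(\Omega_j)$, of the mouths, and of the sets $U_i$, where $U_i$ is $R_i$ minus the closures of all the pipes.

The set $U_i$ contains
$$
V_i=\left\{x\in R_i;\ |x'-a'|\geq n\rho\mbox{ for all }a\in A_0\cup A_1\right\}.
$$
We shall use two facts about it.
\begin{itemize}
\item[$(V.a)$] Any $x,y\in V_i$ are joined in $V_i$ by a path of length at most $2|x-y|$.
\item[$(V.b)$] Any point of $U_i$, or of a mouth lying in $R_i$, is joined to $V_i$ by a path of length at most $C\rho$ which lies in $U_i$, except possibly for its origin.
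\end{itemize}
For $(V.a)$, replace each chord cut from $[x',y']$ by a ball $B(a',n\rho)$ with a shortest arc on the boundary of that ball, which is possible since $n-1\geq2$. Then let the first coordinate vary linearly with the arc length. For $(V.b)$, note that each cylinder $R_i\cap\{|x'-a'|\le n\rho\}$ meets at most one pipe. From a point of $U_i$ in this cylinder, move perpendicularly away from the axis of the pipe. From a mouth, first step out of the pipe by a distance $\rho$.

In particular, all the $\Omega_j$ are connected.

\subsection{Estimates of the inner distance}

Let $\gamma$ be a path from $F_0$ to $F_1$ through $\Omega_{j+1}$. For $1\leq i\leq m-1$, let $t_i$ be the first time at which $\gamma$ meets the exit of one of the pipes $P_{i,a}$, $a\in A_i$. Let $s_i$ be the last time before $t_i$ at which it meets the entrance of one of them. Since these pipes are the only passages between $U_{i-1}$ and $U_i$, we have $s_1<t_1<s_2<t_2<\cdots$, and during $[s_i,t_i]$ the path crosses a single set $S_{i,a}(\Omega_j)$ from end to end.

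Furthermore, $\gamma(t_i)$ and $\gamma(s_{i+1})$ are within $\sqrt n\rho$ of $ie_1+A_i$ and $ie_1+A_{i+1}$ respectively. They are therefore at least $1/12$ apart, and
$$
L(\Omega_{j+1})\geq(m-1)\rho L(\Omega_j)+\frac{m-2}{12}\geq(1-\rho)L(\Omega_j)+\frac m{24}.
$$
Hence $L(\Omega_j)\geq(1-\rho)^jjm/24$. This gives $(b)$, because $j\rho\leq1/2$.

In the other direction, let $x,y\in\Omega_{j+1}$ with $|x_1-y_1|\leq s$. One can go from $x$ to $y$ using at most $s+4$ pipes and $s+4$ sets $U_i$. By $(V.a)$ and $(V.b)$,
$$
\dist_{\Omega_{j+1}}(x,y)\leq(s+4)\big(\rho D(\Omega_j)+C\big).
$$
The choice $s=m$ yields $D(\Omega_{j+1})\leq(1+4\rho)D(\Omega_j)+Cm$, so that $D(\Omega_j)\leq C(j+1)m$ for $j\leq q$. The choice $s=2$ then yields $(d)$.

\subsection{Estimate of the oscillation}

Let $h$ be harmonic in $\Omega_{j+1}$, with $|\nabla h|\leq1$. By $(V.a)$, the restriction of $h$ to $V_i$ is $2$-Lipschitz. Extend it to a $2$-Lipschitz function $h_i$ on $\R^n$, and define
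$$
M_i^l=\sum_{a\in A_l}\lambda_a\,h_i(ie_1+a),\qquad l=0,1.
$$
The mean value property survives in the following form.

\begin{lem}\label{mean}
$|M_i^0-M_i^1|\leq C/q$ for $0\leq i\leq m-1$.
\end{lem}

We postpone its proof and derive $(c)$. Since $\rho^{-1}h\circ S_{i,a}$ is harmonic in $\Omega_j$ with gradient bounded by $1$, the oscillation of $h$ on $S_{i,a}(\Omega_j)$ is at most $\rho H(\Omega_j)$. By continuity, this remains true when the two mouths are added. By $(V.b)$, $h$ differs by at most $C\rho$ from $h_{i-1}((i-1)e_1+a)$ on the entrance, and from $h_i(ie_1+a)$ on the exit. Averaging over $a\in A_i$ with the weights $\lambda_a$, we get
$$
|M_i^l-M_{i-1}^l|\leq\rho H(\Omega_j)+C\rho\qquad\mbox{when } l\equiv i \pmod 2.
$$
Together with Lemma \ref{mean}, this gives
$$
|M_i^0-M_{i-1}^0|\leq\rho H(\Omega_j)+C/q,\qquad 1\leq i\leq m-1 .
$$
Now $|h-M_i^0|\leq C$ on $U_i$, so every value of $h$ lies within $\rho H(\Omega_j)+C$ of some $M_i^0$. Consequently,
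$$
H(\Omega_{j+1})\leq(m+1)\rho H(\Omega_j)+Cm/q=(1+\rho)H(\Omega_j)+Cm/q .
$$
Since $H(\Omega_0)\leq m+\sqrt n$ and $(1+\rho)^j\leq1+2j\rho$ for $j\leq q$, property $(c)$ follows.

\medskip

\noindent{\bf Proof of Lemma \ref{mean}:} translate $R_i$ to $R$. By the choice of the weights,
\begin{equation}\label{riemann}
\Big|M_i^l-\int h_i\,\alpha_l\Big|\leq\frac{2\sqrt n}{q}.
\end{equation}
Let $\chi=\chi(x')$ be smooth, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/\rho$, equal to $1$ on the balls $B(a',2n\rho)$ and to $0$ outside the balls $B(a',3n\rho)$, $a\in A_0\cup A_1$. The function $(1-\chi)\varphi$ has compact support in the interior of $V_i$, where $h_i$ is harmonic. Hence, by (\ref{phi}),
$$
\int h_i(\alpha_0-\alpha_1)=-\int\nabla h_i\cdot\nabla\varphi=-\int\nabla h_i\cdot\nabla(\chi\varphi).
$$
The support of $\chi\varphi$ has measure at most $Cq^n\rho^{n-1}$, and $|\nabla(\chi\varphi)|\leq C/\rho$. As $n\geq3$, the last integral is bounded in absolute value by
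$$
Cq^n\rho^{n-2}\leq Cq^n\rho=C/q .
$$
With (\ref{riemann}), this proves the lemma, and Proposition \ref{key} as well. \fin

\section{The case of topological balls}\label{balls}

We come to our main result.

\begin{theo}\label{main}
Let $n\geq3$ and $\eps>0$. There exists a bounded domain $\Omega\subset\R^n$ such that:
\begin{itemize}
\item[$(i)$] the pair $(\overline\Omega,\Omega)$ is homeomorphic to the pair formed by the closed and open unit balls, and $\partial\Omega$ is locally polyhedral except at one point;
\item[$(ii)$] $\osc_\Omega h\leq(1+\eps)\,\diam\Omega\,\|\nabla h\|_\infty$ for every harmonic function $h$ on $\Omega$;
\item[$(iii)$] $\int_\Omega\dist_\Omega(x_0,x)^p\,dx=\infty$ for all $x_0\in\Omega$ and all $p>0$. In particular, $D(\Omega)=\infty$.
\end{itemize}
\end{theo}

We use the following standard facts of piecewise linear (PL) topology (\cite{rs}, Chapter 3).
\begin{itemize}
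\item[$(T.a)$] A polyhedral cone collapses onto any subcone. A regular neighborhood of a collapsible polyhedron in a PL manifold is a PL ball.
\item[$(T.b)$] If $B'\subset B$ are PL $n$-balls and $B'\cap\partial B$ is a PL $(n-1)$-ball, then the closure of $B\setminus B'$ is a PL $n$-ball.
\item[$(T.c)$] A PL $n$-ball, with two disjoint PL $(n-1)$-balls marked in its boundary, is homeomorphic to $[0,1]^{n-1}\times[0,1]$ with its two ends marked.
\end{itemize}
The domain will be a chain of blocks of the following kind.

\begin{pro}\label{block}
Let $\eta>0$ and $\Lambda\geq1$. For all large $q$, there exists a PL $n$-ball contained in $\overline T$ and containing $\overline{F_0}\cup\overline{F_1}$, whose interior $W$ satisfies
$$
H(W)\leq(1+\eta)m,\qquad L(W)\geq\Lambda m .
$$
\end{pro}

\noindent{\bf Proof of Theorem \ref{main}:} let $\eta=\eps/(1+\sqrt n)$. For $k\geq1$, apply Proposition \ref{block} with $\Lambda=2^{k^2}$ and $m\geq2/\eta$, and rescale the block to a block $W_k$ of length $2^{-k}$. Let $Q_k$ be an open cube of side $\eta2^{-k}$. Place $Q_1,W_1,Q_2,W_2,\dots$ one after the other along the first axis, so that the ends of $W_k$ lie in faces of $Q_k$ and $Q_{k+1}$. Let $\Omega$ be the union of these sets and of the ends of the $W_k$. Then $\diam\Omega\geq1$, and
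$$
H(\Omega)\leq\sum_{k\ge1}\big(H(Q_k)+H(W_k)\big)\leq\sqrt n\,\eta+1+\eta=1+\eps,
$$
which is $(ii)$.

It suffices to check $(iii)$ for $x_0\in Q_1$. In that case $\dist_\Omega(x_0,\cdot)\geq2^{k^2-k}$ on $Q_{k+1}$, whose measure is $\eta^n2^{-n(k+1)}$, and the integral diverges.

Finally, by $(T.c)$, the union of the closed pieces is homeomorphic to $[0,1]^{n-1}\times[0,\infty)$, with $\Omega$ corresponding to the interior. The set $\overline\Omega$ is the one-point compactification of this union, and $(i)$ follows. \fin

To prove Proposition \ref{block}, we shall erase the walls of $\Omega_j$ after protecting them with many small disjoint plates. Labyrinths of staggered plates are a classical device for making paths long; see \cite{jx,agl}. Here we must also make sure that they create no deep recess, in which harmonic functions could grow. We need a compactness lemma.

\begin{lem}\label{normal}
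Let $(G_k)$ be an increasing sequence of open sets whose union is a domain $G$, and let $K\subset G$ be compact. For large $k$, every harmonic function $h$ on $G_k$ with $|\nabla h|\leq1$ satisfies $\osc_Kh\leq H(G)+1$.
\end{lem}

\noindent{\bf Proof:} otherwise there are counterexamples for infinitely many $k$, which we may assume to vanish at a fixed point of $K$. Every compact subset of $G$ lies in a relatively compact subdomain of $G$, hence in a fixed subdomain of all $G_k$ with $k$ large. A subsequence thus converges locally uniformly in $G$ to a harmonic function with $|\nabla h|\leq1$ and $\osc_Kh\geq H(G)+1$, which is absurd. \fin

\noindent{\bf Proof of Proposition \ref{block}:} fix an integer $j\geq48\Lambda$ and let $q\geq j$. Put $E=E_j$ and $\delta=\rho^j$. Let $B=Cj+1$, with the constant of Proposition \ref{key}$(d)$; note that $B$ does not depend on $q$. Let $K$ be the set of the centers of the cells of $\delta\Z^n$ contained in $\overline T$. For $x\in\overline T$, let $f(x)$ be the distance from $x$ to $E$ in the $\ell^\infty$ norm.

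Each face is a product of grid points and grid intervals. Arguing coordinate by coordinate, we see that $\min(f,\delta/2)$ does not decrease along the segment from a point of a cell to the center of that cell.

By Lemma \ref{normal}, we may fix $\tau\in(0,\delta/2)$ such that $K$ lies in one component of $G=T\cap\{f>\tau\}$ and
\begin{equation}\label{oscK}
\osc_Kh\leq H(\Omega_j)+1\quad\mbox{whenever $\Delta h=0$ and $|\nabla h|\leq1$ in $G$.}
\end{equation}

\medskip

\noindent{\it Step 1: the plates.} Let $\Sigma=\{f=\tau\}$, a compact polyhedron. For $0<t<\delta/2$, let $\theta_t$ be the homeomorphism of $[0,\delta/2]$ which fixes the endpoints, sends $\tau$ to $t$, and is affine on each side of $\tau$. Extend it to an odd map of $\R$ commuting with the translation by $\delta$, and let $\Theta_t$ act by $\theta_t$ on each coordinate. Then $\Theta_t$ is a PL homeomorphism which preserves $\overline T$ and $\partial T$, and
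$$
\min(f,\delta/2)\circ\Theta_t=\theta_t\circ\min(f,\delta/2).
$$
Hence $(t,z)\mapsto\Theta_t(z)$ is a homeomorphism of $(0,\delta/2)\times\Sigma$ onto $\{0<f<\delta/2\}$, which maps $\{t\}\times\Sigma$ onto $\{f=t\}$. It is $\sqrt n$-Lipschitz in $t$. Since $f-\tau$ takes both signs near each point of $\Sigma$, the set $\Sigma$ has no isolated point.

Each $p\in\Sigma$ is the center of a closed cube $Q$, of diameter at most $1/100$, with the following properties: $\Sigma\cap2Q$ is a cone with vertex $p$; the set $\Sigma\cap\partial T\cap2Q$ is a subcone if $p\in\partial T$, and is empty otherwise. Cover $\Sigma$ by the interiors of finitely many such cubes $Q^1,\dots,Q^r$, the index being read modulo $r$. Let $\lambda>0$ be such that every subset of $\Sigma$ of diameter at most $\lambda$ lies in one of them.

Choose an integer $M>2B/\lambda$ and levels $\tau>t_1>\dots>t_{rM}>0$. We take them in an interval $J$ around $\tau$ of length at most $1/(100\sqrt n)$, so short that $\Theta_t$ is $2$-Lipschitz and moves points by at most $\lambda/4$ for all $t\in J$. The {\it plates} are the disjoint sets
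$$
Z_k=\Theta_{t_k}(\Sigma\cap Q^k),\qquad1\leq k\leq rM .
$$

We claim that a path in $\overline T$ from $\{f\geq\tau\}$ to $E$ which avoids all the plates has length greater than $B$. Indeed, let $\Theta_{t_k}(z_k)$ be its first point on the level $t_k$. Then $z_k\in\Sigma\setminus Q^k$, so $r$ consecutive points $z_k$ cannot lie in the same cube. They form a set of diameter greater than $\lambda$, and the corresponding part of the path has length at least $\lambda/2$. There are $M$ disjoint such parts, whence the claim.

For a small $\kappa>0$, the set
$$
N_k=\left\{\Theta_t(z);\ z\in\Sigma\cap2Q^k,\ |t-t_k|<\kappa\right\}
$$
is a neighborhood of $Z_k$ in $\overline T$ which meets no other plate. Any two points of $N_k\setminus Z_k$ are joined in that set by a path of length at most $1$. Indeed, within a level $t\neq t_k$ one can travel through the vertex of the cone, and one can change level along $t\mapsto\Theta_t(z)$ for any $z\in\Sigma\cap(2Q^k\setminus Q^k)$.

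\medskip

\noindent{\it Step 2: discarding the deep plates.} We keep $Z_k$ if some point of $N_k\setminus Z_k$ can be reached from $\{f\geq\tau\}$ by a path in $\overline T$ of length at most $B$ which avoids all the plates. Let $Y_0$ be the union of the plates we keep, and $W_0=T\setminus Y_0$. Observe that the old walls $E\cap T$ are now part of $W_0$.

A path in $\overline T\setminus Y_0$ from $\{f\geq\tau\}$ to $E$ still has length greater than $B$. Otherwise it would meet a plate, and the first plate it meets would have been kept.

Consider a rectifiable path from $F_0$ to $F_1$ through $W_0$, and the maximal time intervals on which $f\leq\tau$ and during which the path meets $E$. Each of these excursions has length greater than $B$, so they are finite in number. Since $2\tau<\delta$, the closed $\tau$-neighborhoods of the sets $E_{j,i}$, for the $\ell^\infty$ norm, are disjoint. The endpoints of an excursion are thus points of $\Omega_j$ whose first coordinates differ by at most $2$. By $(d)$, each excursion can be replaced with a shorter path in $\Omega_j$. Therefore
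\begin{equation}\label{LW}
L(W_0)\geq L(\Omega_j)\geq\Lambda m .
\end{equation}

Next, every $x\in W_0$ is joined to $K$ in $\overline T\setminus Y_0$ by a path of length at most $B+3$. To see this, follow the segment from $x$ to the center of its cell. If it does not meet $Y_0$, we are done. If it first meets $Y_0$ in $Z_k$, stop in $N_k\setminus Z_k$. From there, $\{f\geq\tau\}$ is reached with length at most $1+B$, and a last segment, along which $f\geq\tau$, leads to $K$.

A homothety about the center of $T$, with ratio close to $1$, pushes such a path into $W_0$. Hence $W_0$ is connected, and each of its points is at inner distance at most $B+3$ from $K$. As $G\subset W_0$, (\ref{oscK}) gives
\begin{equation}\label{HW}
H(W_0)\leq H(\Omega_j)+2B+7 .
\end{equation}

\medskip

\noindent{\it Step 3: attaching the plates to the boundary.} Since $n\geq3$, finitely many segments do not disconnect a domain. We can therefore join each plate of $Y_0$ which does not meet $\partial T$ to a point of $\partial T\setminus(\overline{F_0}\cup\overline{F_1})$ by a simple polygonal arc, these arcs being pairwise disjoint and contained in $W_0$ except for their endpoints. Let $Y$ be the union of $Y_0$ and of the arcs, and $W_1=T\setminus Y$.

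By $(T.a)$, each component of $Y$ is collapsible, and its intersection with $\partial T$ is nonempty and collapsible. Indeed, a component is either a PL image of a cone which meets $\partial T$ along a subcone, or a PL image of a cone with an arc attached. In the second case it collapses onto an arc, and meets $\partial T$ at one point.

The arcs are removable, by a classical argument. Let $h$ be harmonic in $W_1$ with $|\nabla h|\leq1$. A segment in $W_0$ with endpoints in $W_1$ can be perturbed so as to miss the arcs, so $h$ extends to a locally $1$-Lipschitz function on $W_0$. Cut-off functions of the $s$-neighborhood of the arcs have $W^{1,1}$ norm $O(s^{n-2})$, which tends to $0$ with $s$. The extension is thus weakly harmonic, and $H(W_1)\leq H(W_0)$.

\medskip

\noindent{\it Step 4: thickening.} Triangulate $\overline T$ by simplices of diameter at most $1$, so that $Y$ is a full subcomplex and no simplex meets both $Y$ and $\overline{F_0}\cup\overline{F_1}$. Let $g$ be affine on each simplex, equal to $0$ at the vertices in $Y$ and to $1$ at the others. For $0<s<1/2$, the set $\{g\leq s\}$ is a regular neighborhood of $Y$, and its trace on $\partial T$ is a regular neighborhood of $Y\cap\partial T$. By $(T.a)$, its components are $n$-balls, each meeting $\partial T$ in an $(n-1)$-ball. By $(T.b)$, $\{g\geq s\}$ is a PL $n$-ball. It contains $\overline{F_0}\cup\overline{F_1}$, and its interior $W=T\cap\{g>s\}$ increases to $W_1$ as $s$ decreases to $0$.

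Each point of $W$ is joined to $\{g=1\}$ by a segment of length at most $1$ along which $g$ does not decrease. By compactness, there is a finite set $K'\subset T\cap\{g>1/2\}$, independent of $s$, to which every point of $\{g=1\}$ is joined by a segment of length at most $1$ in $\{g>1/2\}$. Pushing these paths into $T$ as before, we see that each point of $W$ is at inner distance at most $2$ from $K'$. For $s$ small, Lemma \ref{normal} then gives $H(W)\leq H(W_1)+5$. By (\ref{HW}) and $(c)$,
$$
H(W)\leq(1+Cj/q)\,m+2B+12 .
$$
This is at most $(1+\eta)m$ for large $q$. Finally, $L(W)\geq\Lambda m$ by (\ref{LW}), since $W\subset W_0$. \fin

\section{A logarithmic upper bound}\label{upper}

The next result shows that Theorem \ref{lower} is optimal up to the factor $\log\log N$. We do not know whether this factor can be removed.

\begin{theo}\label{up}
Every maze $\Omega$ of size $N\geq2$ satisfies $D(\Omega)\leq C(\log N)\,H(\Omega)$.
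\end{theo}

\noindent{\bf Proof:} fix $x_0\in\Omega$ and let $d=\dist_\Omega(x_0,\cdot)$. We first smooth $d$. Let $(\psi(\cdot-v))_{v\in\Z^n}$ be a partition of unity, with $\psi\in C_c^\infty((-1,1)^n)$. For $x\in\Omega\cap(v+(-1,1)^n)$, let $d_v(x)$ be the infimum of $d$ over the component of this set containing $x$.

Two points of $\Omega$ in the same cell are at inner distance at most $\sqrt n$. The image under $d$ of such a component is thus an interval covered by $2^n$ sets of diameter at most $\sqrt n$, and $|d_v-d|\leq C$. Since each $d_v$ is locally constant, $u=\sum_v\psi(\cdot-v)d_v$ is smooth in $\Omega$, and
$$
|u-d|+|\nabla u|+|\nabla^2u|\leq C .
$$

Let $X=\nabla u$ and $b=\Delta u$ in $\Omega$, both extended by $0$. In the interior of each cell of the maze, $u$ is the restriction of a smooth function on $\R^n$. The divergence theorem, applied cell by cell, gives
$$
\dv X=b+\sum_S\mu_S\quad\mbox{in }\R^n,
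$$
where $S$ runs over the faces contained in $\partial\Omega$, and $\mu_S$ is a signed measure on $S$ with density bounded by $C$. Let $\nu_S$ be the measure with the same total mass whose density is a multiple of a fixed smooth bump, compactly supported in the relative interior of $S$. Set
$$
w=\Gamma*\Big(b+\sum_S\nu_S\Big).
$$
Then $w$ is continuous on $\R^n$, and $h=u-w$ is harmonic in $\Omega$.

Write $\nabla\Gamma=k_0+k_1$, where $k_0=\zeta\nabla\Gamma$ and $\zeta\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Since $k_0$ is integrable, $|k_0*b|\leq C$. The single layer potential of a smooth compactly supported density on a hyperplane has bounded gradient, and $k_1$ is bounded. Hence $|k_0*\nu_S|\leq C$ off $S$. At a given point, at most $C$ of these terms are nonzero. For the remaining part, we write
$$
k_1*\Big(b+\sum_S\nu_S\Big)=k_1*\dv X+\sum_Sk_1*(\nu_S-\mu_S).
$$
We have $|\nabla k_1(x)|\leq C(1+|x|)^{-n}$, the field $X$ is bounded and supported in a box of side at most $N$, and each $\nu_S-\mu_S$ has mass zero. Both terms are therefore bounded by $C\log N$.

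It follows that $w$ is $C\log N$-Lipschitz on $\R^n$, and that $|\nabla h|\leq C\log N$ in $\Omega$. Thus
$$
\sup_\Omega d\leq\osc_\Omega h+\osc_\Omega w+C\leq C\log N\,\big(H(\Omega)+\diam\Omega\big)+C,
$$
and we conclude since $1\leq\diam\Omega\leq H(\Omega)$. \fin

\section{Comparison with finite exponents}\label{lp}

Let $\Omega$ be a bounded domain and $1<p\leq\infty$. Say that $(P_p)$ holds if there is a constant $C=C(\Omega,p)$ such that
$$
\inf_{a\in\R}\|u-a\|_{L^p(\Omega)}\leq C\|\nabla u\|_{L^p(\Omega)}
$$
for all $u\in W^{1,1}_{loc}(\Omega)$ with $\nabla u\in L^p(\Omega)$. Say that $(HP_p)$ holds if this is true for those $u$ which are harmonic.

For $1<p<\infty$, the two properties are equivalent, by the following standard argument. Given $u$, let $w=\Gamma*\dv({\bf 1}_\Omega\nabla u)$. The Calder\'on--Zygmund and Young inequalities give $\|w\|_{W^{1,p}(\Omega)}\leq C(\Omega,p)\|\nabla u\|_{L^p(\Omega)}$, and $(HP_p)$ applies to the harmonic function $u-w$.

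Recall also the following result (\cite{dmrt}, Theorem 2.1). The function $\dist_\Omega(x_0,\cdot)$ is integrable if and only if there is a weight $\omega\in L^1(\Omega)$ such that every $f\in L^\infty(\Omega)$ with zero mean is the divergence of a field $X$ with vanishing normal component, in the weak sense of \cite{dmrt}, and with $|X|\leq\|f\|_\infty\,\omega$.

\begin{cor}
On the domain of Theorem \ref{main}, $(HP_\infty)$ holds, whereas $(P_\infty)$ fails and $(HP_p)$ fails for every $p\in(1,\infty)$. Moreover, there is no integrable weight $\omega$ for which the divergence can be inverted in the above sense.
\end{cor}

\noindent{\bf Proof:} $(HP_\infty)$ follows from $(ii)$. The function $\dist_\Omega(x_0,\cdot)$ has bounded gradient and, by $(iii)$, belongs to no $L^p(\Omega)$. Hence $(P_p)$ fails for all $p\in(1,\infty]$, and the other assertions follow from the two facts just recalled. \fin

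\end{document}
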